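\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmoneprime}{Theorem 1'}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{corone}{Corollary 1}
\newtheorem*{morse}{Morse inequality}
\newtheorem*{yomdin}{Yomdin's inequality}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gf}{\varphi}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Positive entropy via broken orbits]{Positive entropy of Reeb flows on spherizations via broken orbits}
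\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold for which the homology of the based loop space grows exponentially with the length of the loops. Macarini and Schlenk proved the following result by Floer homology.

\medskip\noindent
{\bf Theorem.} {\it Every Reeb flow on the spherization of $T^*M$ has positive topological entropy.}

\medskip\noindent
We give a short finite-dimensional proof. The Reeb chords between two fibers are the critical points of an explicit function on a space of broken orbits, and two inclusions of pairs show that this function has exponentially many critical points. Beyond textbook geometry and topology, the proof uses only the Morse inequality and Yomdin's inequality, as in the case of geodesic flows.
\end{abstract}

\maketitle

\section{Introduction and main results}

The topological entropy $\htop$ of a flow on a compact manifold is the exponential rate at which orbit segments become distinguishable. By work of Dinaburg, Gromov and Paternain, a large loop space forces every geodesic flow to have positive entropy, see~\cite{Pa}. Macarini and Schlenk~\cite{MS} extended this to Reeb flows, for which there is no convexity and hence no length functional. We show that finite-dimensional Morse theory still suffices. We first recall the setting of~\cite{MS}.

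\subsection{Energy hyperbolic manifolds}
All manifolds and flows are $C^\infty$. Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d\ge2$. Let $\Omega$ be the space of $W^{1,2}$-loops $\gamma\colon[0,1]\to M$ based at a point $q_*$, and for $L\ge0$ let $\Omega^L$ be the subspace on which the energy $\frac12\int_0^1|\dot\gamma|^2dt$ is at most $\frac12L^2$. We write $\Ho_*$ for singular homology, summed over all degrees, with coefficients in a prime field $\FF$. Set
\[
b(L)=\rank\bigl(\Ho_*(\Omega^L)\to\Ho_*(\Omega)\bigr),
\qquad
C(M,g)=\sup_{\FF}\,\liminf_{L\to\infty}\frac1L\log b(L).
\]
As in \cite{FS,MS}, $M$ is called {\it energy hyperbolic} if $C(M,g)>0$. Any two metrics on $M$ are bi-Lipschitz equivalent, so this condition can be tested with any~$g$. It holds if $\pi_1(M)$ grows exponentially or if $M$ is rationally hyperbolic,~\cite{FS}.

\subsection{Fiberwise starshaped hypersurfaces and their dynamics}
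Let $\pi\colon T^*M\to M$ be the projection and $\lambda=p\,dq$ the Liouville form. A closed connected hypersurface $\Sigma\subset T^*M$ disjoint from the zero section is {\it fiberwise starshaped} if every ray from the origin of a fiber meets it exactly once, and transversely. Put $\Sigma_q=\Sigma\cap T_q^*M$.

The form $\alpha=\lambda|_\Sigma$ is a contact form. Its Reeb vector field $R$ is given by $d\alpha(R,\cdot)=0$ and $\alpha(R)=1$. The flow $\gf^t$ of $R$ preserves~$\alpha$. If $\Sigma$ is a regular level set of a function $H\colon T^*M\to\RR$, we write $\gf_H^t$ for the Hamiltonian flow of $H$ on~$\Sigma$. It is generated by a nowhere vanishing multiple of~$R$.

\subsection{Main result}

\begin{thmone}[Macarini--Schlenk]
If $M$ is energy hyperbolic and the regular level set $\Sigma$ of $H$ is fiberwise starshaped, then $\htop(\gf_H^t)>0$.
\end{thmone}

The contact manifold $(\Sigma,\ker\alpha)$ is the {\it spherization} of $T^*M$. For a positive function $f$ on~$\Sigma$, the form $f\alpha$ is the pull-back of $\lambda$ under the radial map onto the fiberwise starshaped hypersurface $f\Sigma$. So Theorem~1 contains

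\begin{thmoneprime}
If $M$ is energy hyperbolic, then every Reeb flow on the spherization of $T^*M$ has positive topological entropy.
\end{thmoneprime}

\noindent{\bf Discussion.}
{\bf 1.} The proof in \cite{MS}, which builds on~\cite{FS}, uses filtered Lagrangian Floer homology. It compares $\Sigma$ with two cosphere bundles by continuation maps, and reaches the loop space through the Abbondandolo--Schwarz isomorphism~\cite{AS}. The comparison becomes shorter with wrapped Floer homology, see \cite[Remark~2.1]{MS} and~\cite{AM}, and one can also work with Rabinowitz--Floer homology,~\cite{Da}. All proofs known to us rest on the construction of a Floer homology and on its identification with the homology of the loop space. The proof below uses neither.

\smallskip
{\bf 2.} The tools we use are old. Broken Hamiltonian orbits were introduced by Chaperon~\cite{Ch} and carried to cotangent bundles by Laudenbach and Sikorav~\cite{LS}. The closest earlier work is that of Viterbo~\cite{Vi} and Kragh~\cite{Kr}. For closed orbits of Hamiltonians that are linear in $|p|$ at infinity, they identify the Conley index of a discrete action with a Thom space over a space of geodesic polygons. Our function $\ca$ is a variant of these discrete actions. The idea of detecting loop space classes by linking in the momentum directions goes back to Hofer and Viterbo~\cite{HV}. The passage from orbit counts to entropy is the one used for geodesic flows,~\cite{Pa}.

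\smallskip
{\bf 3.} The simplification comes from two observations. For an arbitrary starshaped $\Sigma$, all the analysis follows from one elementary estimate, Lemma~\ref{l:gaps}. And the homology of the sublevel sets of $\ca$ need not be computed, since the inclusions~\eqref{e:link} bound it from below. We therefore never deform the Hamiltonian, and need no invariance theorem.

\subsection{The number of Reeb chords}
For $q,q'\in M$ and $T>0$ let
\[
\nu_T(q,q')=\#\bigl\{(y,t)\in\Sigma_q\times(0,T)\mid\gf^t(y)\in\Sigma_{q'}\bigr\},
\]
and define $\nu_T(q,q',H)$ in the same way with $\gf_H^t$ in place of $\gf^t$.

Embed $M$ into some $\RR^N$. From now on $g$ is the induced metric, $\dist$ its distance function and $D$ its diameter. After dilating the embedding we have
\begin{equation}\label{e:kappa}
\kappa:=\max\{|p|\mid(q,p)\in\Sigma\}<1.
\end{equation}
Theorem~1 will follow from the next estimate, which holds for every $M$ and every~$\FF$.

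\begin{thmtwo}
Let $q\in M$, $L\ge0$ and $T>L+2D$. Then $\nu_T(q,q')\ge b(L)$ for almost every $q'\in M$.
\end{thmtwo}

It also gives the growth of the number of chords found in~\cite{MS}.

\begin{corone}
In the situation of Theorem~1 there is $h>0$ such that for every $q$ and almost every~$q'$,
\[
\liminf_{k\to\infty}\frac1k\log\nu_k(q,q',H)\ge h .
\]
Furthermore, an orbit runs from $\Sigma_q$ to $\Sigma_{q'}$ for any two distinct points $q,q'$.
\end{corone}

Section~\ref{s:idea} explains the idea. In Section~\ref{s:action} we define the discrete action and study its critical points, and in Section~\ref{s:morse} we prove Theorem~2. Theorem~1 and Corollary~1 are deduced in Sections~\ref{s:th1} and~\ref{s:c1}.

\section{Idea of the proof}\label{s:idea}

Take a Hamiltonian $K$ that vanishes near the zero section and that far out agrees, up to a constant, with the $1$-homogeneous function equal to $1$ on~$\Sigma$. Its orbits of duration $T$ are the Reeb chords of duration at most~$T$. They are the critical points of the action $\int_0^T(p\,\dot q-K)\,dt$. View the action as a function on a vector bundle, whose base consists of the paths $q(t)$ and whose fibers consist of the momenta $p(t)$.

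The action vanishes on the zero section. Over a path of speed at most~$1$ it tends to $-\infty$ along the fiber, by~\eqref{e:kappa}. A cycle of such slow paths, together with the fibers over it, is thus a cycle relative to a negative sublevel set, and this sublevel set misses the zero section. Intersecting with the zero section gives back the cycle of paths. Independent classes of slow paths hence yield independent relative classes, and each of these costs a critical point. We now carry this out with paths replaced by polygons.

\section{The discrete action and its critical points}\label{s:action}

Using $g$ we identify $T^*M$ with $\{(q,p)\in\RR^N\times\RR^N\mid q\in M,\ p\in T_qM\}$. Then $\lambda=\la p,dq\ra$. Write $s(q,p)=(q,sp)$, and define $r\colon T^*M\to[0,\infty)$ by $r(sy)=s$ for $y\in\Sigma$ and $s\ge0$. This function is continuous and proper, it is smooth off the zero section, and $|p|\le r(q,p)$ by~\eqref{e:kappa}.

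Let $\Pi_q\colon\RR^N\to T_qM$ be the orthogonal projection. Since $M$ is compact, short secants are uniformly almost tangent. So we can fix $\rho>0$, smaller than the injectivity radius, such that
\begin{equation}\label{e:secant}
|\Pi_q(u-u')|\ge\tfrac34|u-u'|
\qquad\text{whenever }\dist(q,u)\le\rho\text{ and }\dist(q,u')\le\rho .
\end{equation}

\subsection{One short step}
Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$, $\chi'>0$ on $(1,2)$ and $\chi=1$ on $[2,\infty)$. For $\eps>0$ define a map $\psi$ and a function $a$ on $T^*M$ by
\[
\psi(sy)=s\,\gf^{\eps\chi(s)}(y),\qquad a(sy)=\eps\int_0^st\chi'(t)\,dt
\qquad(y\in\Sigma,\ s\ge0).
\]
On $\{r\le1\}$ we have $\psi=\mathrm{id}$ and $a=0$, so both are smooth. The map $\psi$ preserves~$r$, and $a$ is bounded and non-negative. In the coordinates $(s,y)$ we have $\lambda=s\alpha$. Since $\gf^t$ preserves $\alpha$ and $\alpha(R)=1$, we get $\psi^*\lambda=s(\alpha+\eps\chi'(s)\,ds)=\lambda+da$. Writing $\psi(q,p)=(Q,P)$, this reads
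\begin{equation}\label{e:exact}
da=\la P,dQ\ra-\la p,dq\ra .
\end{equation}
Let $\partial_pP\colon T_qM\to\RR^N$ be the derivative of $P$ along the fiber.

\begin{lemma}\label{l:step}
For every sufficiently small $\eps>0$ there is $\delta>0$ such that at all points $x=(q,p)$ of $T^*M$,
\begin{itemize}
\item[(i)] $\dist(q,Q)\le\rho/2$;
\item[(ii)] $|\partial_pP(\eta)-\eta|\le\frac14|\eta|$ for all $\eta\in T_qM$;
\item[(iii)] $\la P,u-Q\ra\le-\delta\,r(x)$ if $r(x)\ge2$ and $\dist(q,u)\le\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\eps\to0$, the map $\psi$ converges to the identity in $C^1$ on the compact set $\{r\le2\}$. On $\{r\ge2\}$ both $Q$ and $\partial_pP$ are constant along rays. This gives (i) and~(ii).

By homogeneity, (iii) amounts to $\la P,u-Q\ra\le-\delta$ for $(q,p)\in\Sigma$ and $(Q,P)=\gf^\eps(q,p)$. Uniformly on $\Sigma$ we have $P=p+O(\eps)$ and $Q=q+\eps\,d\pi(R)+O(\eps^2)$. Moreover, $|u-q|\le\eps$ and $\la p,d\pi(R)\ra=\alpha(R)=1$. Hence
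\[
\la P,u-Q\ra=\la p,u-q\ra-\eps+O(\eps^2)\le-(1-\kappa)\eps+O(\eps^2),
\]
and we can take $\delta=\frac12(1-\kappa)\eps$.
\end{proof}

\subsection{The space of broken orbits}
Fix $q\in M$ and $T>0$, and define $E\colon\Sigma_q\times[0,T]\to M$ by $E(y,t)=\pi(\gf^t(y))$. Fix a point $q'$ such that
\begin{equation}\label{e:good}
q'\notin E(\Sigma_q\times\{0,T\})\quad\text{and}\quad q'\text{ is a regular value of }E .
\end{equation}
Almost every $q'$ qualifies, by Sard's theorem and because $\dim\Sigma_q=d-1$. Choose $n\ge2$ so large that $\eps=T/n$ is less than $\rho/2$ and Lemma~\ref{l:step} applies. With $q_0=q$ and $q_n=q'$, set
\begin{align*}
B&=\{(q_1,\dots,q_{n-1})\in M^{n-1}\mid\dist(q_i,q_{i+1})<\rho\ \text{ for }0\le i<n\},\\
X&=\{(x_0,\dots,x_{n-1})\mid x_i=(q_i,p_i)\in T^*M,\ (q_1,\dots,q_{n-1})\in B\}.
\end{align*}
A point of $B$ determines a geodesic polygon from $q$ to~$q'$. Parallel transport back along this polygon takes $p_i$ to a vector $\xi_i\in T_qM\cong\RR^d$ of the same length. With $\xi=(\xi_0,\dots,\xi_{n-1})$ and $m=nd$ we obtain a smooth identification
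\[
X=B\times\RR^m .
\]
Give $X$ the product of any complete Riemannian metric on $B$ and the Euclidean metric on~$\RR^m$.

Write $\psi(x_i)=(Q_i,P_i)$. The {\it discrete action} $\ca\colon X\to\RR$ is
\[
\ca=\sum_{i=0}^{n-1}\Bigl(a(x_i)+\la P_i,q_{i+1}-Q_i\ra\Bigr).
\]
The {\it gaps} of a point of $X$ are the vectors
\[
e_i=q_{i+1}-Q_i\quad(0\le i\le n-1),\qquad f_i=p_{i+1}-P_i\quad(0\le i\le n-2)
\]
in $\RR^N$. They all vanish if and only if $x_i=\psi^i(x_0)$ for all $i$ and $\pi(\psi^n(x_0))=q'$. By~\eqref{e:exact}, the differential of the $i$th summand of $\ca$ is $\la e_i,dP_i\ra+\la P_i,dq_{i+1}\ra-\la p_i,dq_i\ra$. Since $dq_0=dq_n=0$,
\begin{equation}\label{e:dA}
d\ca=\sum_{i=0}^{n-1}\la e_i,dP_i\ra-\sum_{i=0}^{n-2}\la f_i,dq_{i+1}\ra .
\end{equation}

\subsection{The differential controls the gaps}
Put $S=1+\max_ir(x_i)$.

\begin{lemma}\label{l:gaps}
On all of $X$ we have $|e_i|\le2\|d\ca\|$. Over each compact subset of $B$ there is a constant $c$ such that $|f_i|\le c\,S\,\|d\ca\|$.
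\end{lemma}

\begin{proof}
Let $\eta=\Pi_{q_i}e_i$. By \eqref{e:secant} and Lemma~\ref{l:step}\,(i), $|\eta|\ge\frac34|e_i|$. Vary $p_i$ alone, with velocity~$\eta$. This tangent vector of $X$ has norm $|\eta|$, so \eqref{e:dA} and Lemma~\ref{l:step}\,(ii) give
\[
\|d\ca\|\,|\eta|\ge\la e_i,\partial_pP(\eta)\ra\ge|\eta|^2-\tfrac14|e_i||\eta|\ge\tfrac12|e_i||\eta| .
\]
The first claim follows.

Now work over a compact subset of~$B$, and let $c_1,c_2,c_3$ denote constants that are uniform there. Let $\zeta=\Pi_{q_{i+1}}f_i$. Let $w$ be the tangent vector of $B\times\RR^m$ that moves $q_{i+1}$ with velocity $\zeta$ and fixes $\xi$ and the other vertices. Each $P_j$ is smooth on $B\times\RR^m$, depends on $\xi$ only through~$\xi_j$, and is $1$-homogeneous in $\xi_j$ where $r(x_j)>2$. The same then holds for its derivatives along~$B$. Hence $\|w\|\le c_1|\zeta|$ and $|dP_j(w)|\le c_1S|\zeta|$. By \eqref{e:dA} and the first claim,
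\[
|\zeta|^2=\la f_i,\zeta\ra=\sum_j\la e_j,dP_j(w)\ra-d\ca(w)\le c_2\,S\,\|d\ca\|\,|\zeta| .
\]
This bounds $\zeta$. Since $p_{i+1}\in T_{q_{i+1}}M$ and $P_i\in T_{Q_i}M$, the rest of $f_i$ satisfies
\[
|f_i-\zeta|=|(\Pi_{q_{i+1}}-\Pi_{Q_i})P_i|\le c_3|e_i||P_i|\le2c_3\,S\,\|d\ca\| . \qedhere
\]
\end{proof}

\begin{proposition}\label{p:crit}
\begin{itemize}
\item[(i)] $\ca$ has exactly $\nu_T(q,q')$ critical points, and its critical values are non-negative.
\item[(ii)] All critical points are non-degenerate.
\item[(iii)] Every sequence in $X$ along which $\|d\ca\|\to0$ has a convergent subsequence.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $G=\pi\circ\psi^n\colon T_q^*M\to M$, so that $G(sy)=E(y,T\chi(s))$. By \eqref{e:good}, $G^{-1}(q')$ lies in $\{1<r<2\}$. The map $s\mapsto T\chi(s)$ is a diffeomorphism $(1,2)\to(0,T)$. So $q'$ is a regular value of $G$ with $\nu_T(q,q')$ preimages.

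By \eqref{e:dA} and Lemma~\ref{l:gaps}, a point of $X$ is critical if and only if its gaps vanish. The critical points are therefore the orbits $(x_0,\psi(x_0),\dots,\psi^{n-1}(x_0))$ with $G(x_0)=q'$, all of which lie in $X$ by Lemma~\ref{l:step}\,(i). At such a point $\ca=\sum a(x_i)\ge0$.

\smallskip
(ii) Let $v=(v_0,\dots,v_{n-1})$ lie in the kernel of the Hessian at a critical point. Along a curve with velocity $v$ at $t=0$ we have $\|d\ca\|=O(t^2)$. By Lemma~\ref{l:gaps} the gaps are $O(t^2)$ as well. Differentiating them at $t=0$ gives $v_{i+1}=d\psi(v_i)$ for $i\le n-2$, and then $dG(v_0)=0$. Since $dG$ is invertible at~$x_0$, we get $v=0$.

\smallskip
(iii) Along the sequence $e_i\to0$. By Lemma~\ref{l:step}\,(i), eventually $\dist(q_i,q_{i+1})\le\frac34\rho$ for all~$i$. These inequalities define a compact subset of~$B$. It thus suffices to rule out $S\to\infty$.

Suppose that $S\to\infty$, and pass to a subsequence along which each $S^{-1}x_i$ converges, say to $y_i\in T^*M$. Then $\max_ir(y_i)=1$. By Lemma~\ref{l:gaps} we have $e_i\to0$ and $S^{-1}f_i\to0$, that is,
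\begin{equation}\label{e:limit}
S^{-1}\psi(x_i)\to y_{i+1}\quad(i\le n-2),\qquad\pi(\psi(x_{n-1}))\to q' .
\end{equation}
Since $\psi$ preserves $r$, the numbers $r(y_i)$ are all equal, and so every $y_i$ lies on~$\Sigma$. In particular $r(x_i)\ge2$ eventually, whence $S^{-1}\psi(x_i)\to\gf^\eps(y_i)$. Now \eqref{e:limit} shows that $y_{i+1}=\gf^\eps(y_i)$ and $q'=\pi(\gf^{n\eps}(y_0))=E(y_0,T)$. This contradicts~\eqref{e:good}.
\end{proof}

\section{Morse theory of the discrete action}\label{s:morse}

We use the following classical fact, see~\cite{Pal}, on a manifold of finite dimension.

\begin{morse}
Let $\ca$ be a smooth function on a complete Riemannian manifold with properties {\rm(ii)} and {\rm(iii)} of Proposition~\ref{p:crit}. If $c_-<c_+$ are regular values, then $\ca$ has at least $\dim\Ho_*(\{\ca\le c_+\},\{\ca\le c_-\})$ critical points.
\end{morse}

\subsection{From critical points to the homology of polygons}
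Let $B_0\subset B$ be the compact set of polygons with $\dist(q_i,q_{i+1})\le\eps$ for all~$i$.

\begin{proposition}\label{p:link}
$\nu_T(q,q')\ge\rank\bigl(\Ho_*(B_0)\to\Ho_*(B)\bigr)$.
\end{proposition}

\begin{proof}
The function $a$ is bounded, and $\la P_i,e_i\ra$ is bounded where $r(x_i)\le2$. Moreover, $\sum r(x_i)\ge|\xi|$. By Lemma~\ref{l:step}\,(iii) there is thus $c>0$ such that
\[
\ca\le c-\delta|\xi|\quad\text{on }B_0\times\RR^m,
\qquad\text{while}\qquad
\ca=0\quad\text{on }B\times\{0\}.
\]
Increasing $c$, we may assume that it is a regular value. So is $-1$, by Proposition~\ref{p:crit}\,(i). With $W=\{\xi\in\RR^m\mid\delta|\xi|\ge c+1\}$ we have inclusions of pairs
\begin{equation}\label{e:link}
B_0\times(\RR^m,W)\ \subset\ \bigl(\{\ca\le c\},\{\ca\le-1\}\bigr)\ \subset\ B\times(\RR^m,\RR^m\setminus\{0\}).
\end{equation}
By the K\"unneth formula, the composite induces the map $\Ho_*(B_0)\to\Ho_*(B)$, shifted in degree by~$m$. Its rank is at most the dimension of the homology of the middle pair. By the Morse inequality and Proposition~\ref{p:crit}, this dimension is at most $\nu_T(q,q')$.
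\end{proof}

\subsection{From polygons to the based loop space}
The next lemma is the usual approximation by broken geodesics, cf.~\cite[\S16]{Mi}.

\begin{lemma}\label{l:loops}
If $T>L+2D$, then $\rank\bigl(\Ho_*(B_0)\to\Ho_*(B)\bigr)\ge b(L)$.
\end{lemma}

\begin{proof}
Let $\cp$ be the space of continuous paths $[0,1]\to M$ from $q$ to~$q'$, with the uniform topology. Define $J\colon\Omega\to\cp$ by attaching to each loop fixed minimal geodesics from $q$ to $q_*$ and from $q_*$ to~$q'$. The inclusion of $\Omega$ into the space of continuous based loops is a homotopy equivalence, cf.~\cite[\S17]{Mi} and~\cite{Kl}, and hence so is~$J$. Thus $J|_{\Omega^L}$ has rank $b(L)$ in homology. Let $j\colon B\to\cp$ assign to a point its geodesic polygon, which passes through $q_i$ at time~$i/n$. It suffices to factor $J|_{\Omega^L}$, up to homotopy, as
\[
\Omega^L\xrightarrow{\ \sigma\ }B_0\subset B\xrightarrow{\ j\ }\cp .
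\]

For $\gamma\in\Omega^L$ the path $J\gamma$ has length $\ell\le L+2D<T$, by the Cauchy--Schwarz inequality. Therefore
\[
\theta(t)=\length\bigl(J\gamma|_{[0,t]}\bigr)+(T-\ell)\,t
\]
is a homeomorphism $[0,1]\to[0,T]$. It depends continuously on $\gamma$ in the uniform topology, and hence so does its inverse. The path $\hat\gamma(t)=J\gamma(\theta^{-1}(Tt))$ is $T$-Lipschitz, so we can define
\[
\sigma(\gamma)=\bigl(\hat\gamma(\tfrac1n),\dots,\hat\gamma(\tfrac{n-1}n)\bigr)\in B_0 .
\]
Linear interpolation between $t$ and $\theta^{-1}(Tt)$ gives a homotopy from $J|_{\Omega^L}$ to $\gamma\mapsto\hat\gamma$. For $t\in[\frac in,\frac{i+1}n]$, both $\hat\gamma(t)$ and $j(\sigma(\gamma))(t)$ lie within distance $\eps$ of $\hat\gamma(\frac in)$. Since $2\eps$ is less than the injectivity radius, the minimal geodesics between these two points give a homotopy from $\gamma\mapsto\hat\gamma$ to $j\circ\sigma$.
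\end{proof}

Proposition~\ref{p:link} and Lemma~\ref{l:loops} hold for every $q'$ satisfying~\eqref{e:good}. Together they prove Theorem~2. \qed

\section{Proof of Theorem 1}\label{s:th1}

\subsection{From chords to the volume growth of $\Sigma_q$}
The flow $\gf_H^t$ is generated by $\tau R$ for a nowhere vanishing function $\tau$ on the connected manifold~$\Sigma$. We may assume $\tau>0$. Indeed, the map $(q,p)\mapsto(q,-p)$ preserves the fibers and takes $-R$ to the Reeb vector field of~$-\Sigma$. Let $\mu=\min\tau$. A Reeb chord of duration less than $\mu T$ is traversed by $\gf_H^t$ in time less than~$T$. Fix $q\in M$. For each large~$T$, Theorem~2 gives
\begin{equation}\label{e:count}
\nu_T(q,q',H)\ge\nu_{\mu T}(q,q')\ge b(\mu T-2D-1)\qquad\text{for almost every }q'.
\end{equation}
Apply the area formula to the map $(y,t)\mapsto\pi(\gf_H^t(y))$ on $\Sigma_q\times(0,T)$. Since $d\pi$ and $\tau R$ are bounded on~$\Sigma$, there is a constant $c$, independent of~$T$, such that
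\begin{equation}\label{e:area}
\vol(M)\,b(\mu T-2D-1)\le\int_M\nu_T(q,q',H)\,dq'\le c\int_0^T\vol_{d-1}\bigl(\gf_H^t(\Sigma_q)\bigr)\,dt .
\end{equation}

\subsection{From volume growth to topological entropy}
The entropy of a flow is that of its time-$1$ map. We use the following result from~\cite{Yo}.

\begin{yomdin}
If $\phi$ is a $C^\infty$-diffeomorphism of a closed Riemannian manifold and $Y$ is a compact $C^\infty$-submanifold, then
\[
\limsup_{k\to\infty}\frac1k\log\vol_{\dim Y}\bigl(\phi^k(Y)\bigr)\le\htop(\phi).
\]
\end{yomdin}

Let $h>\htop(\gf_H^t)$. Then $\vol_{d-1}(\gf_H^t(\Sigma_q))=O(e^{ht})$ for integers $t\ge0$. The same holds for real $t\ge0$, since the maps $\gf_H^t$ with $t\in[0,1]$ have uniformly bounded derivatives. By \eqref{e:area}, $b(\mu T-2D-1)=O(e^{hT})$ for every~$\FF$, and so $\mu\,C(M,g)\le h$. We conclude that
\[
\htop(\gf_H^t)\ge\mu\,C(M,g)>0 .
\]
This proves Theorem~1. \qed

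\section{Proof of Corollary 1}\label{s:c1}

A countable union of null sets is a null set. So for almost every $q'$, inequality \eqref{e:count} holds for all large integers $T$ and all~$\FF$. This gives the first assertion with $h=\mu\,C(M,g)$.

For the second, take $L=0$ and $T>2D$ in Theorem~2. Since $b(0)=1$, the compact set $E(\Sigma_q\times[0,T])$ has full measure, and is therefore all of~$M$. \qed

\end{document}
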